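# Online Forecasting for Selfish Agents: Tight Swap Regret Beyond Binary Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A forecaster publishes one prediction per round, and unknown selfish agents best respond to it. The goal is low swap regret for all agents at once. With two outcomes, regret $\tilde O(\sqrt T)$ is achievable no matter how many actions an agent has. We show that this fails as soon as there are three outcomes: some agent with $k$ actions suffers regret $\Omega(\min\{\sqrt{kT},T^{3/5}\})$. For $d+1$ outcomes, we give a forecaster with regret $O(\sqrt{dkT\log(dT)})$ simultaneously for all $k$. The best previous bound was $\tilde O(d\sqrt{kT})$ and required knowing $k$. Finally, we prove a matching lower bound of $\Omega(\sqrt{dkT})$. It holds for every $d\ge2$ once $T=\Omega(dk^5)$, and in essentially the whole range of $k$ once $d$ is polylogarithmic in $T$. Both directions rest on the incentive properties of proper scoring rules.

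## 1 Introduction

Every morning a weather service announces the chances of a dry day, of rain and of snow. Road crews, airlines and farmers all read the same announcement, and each takes the action that serves it best. The service does not know their options or their payoffs. Still, it would like none of them to look back and find a systematic way of doing better, such as "on the days we sent out ten trucks, we should have sent twelve."

How well can a single forecast serve everyone? In the standard model of this question, at each time step $t=1,\dots,T$:

1. The forecaster chooses, possibly at random, a distribution $p_t$ over $d+1$ outcomes.
2. Each agent takes an action that maximizes her expected payoff under $p_t$.
3. An adversary, who has not seen $p_t$, reveals the outcome $y_t$.

An agent's *swap regret* is the most she could have gained by consistently replacing each of her actions with another one.

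Calibrated forecasts give every agent sublinear swap regret [Foster and Vohra 1997], but converge slowly. Roth and Shi [2024] initiated the search for faster rates. For two outcomes, Hu and Wu [2024] achieved $O(\sqrt T\log T)$ for all agents, with no dependence on the number $k$ of actions. For more outcomes, the best bounds are due to Rivkin et al. [2026]: $\tilde O(\sqrt{kT})$ when $d=2$, and $\tilde O(d\sqrt{kT})$ for general $d$ if the forecaster knows $k$. The following example shows why $k$ might matter, and also why it might not.

**Example 1.** A season has $M$ phases of equal length, and the chance of precipitation rises slightly from each phase to the next. A fair coin decides whether precipitation falls as rain or snow. An agent picks one of $M$ staffing levels and also bets on rain versus snow.

If the forecaster reports the true probabilities, the agent uses a different staffing level in each phase. Within a phase, one side of the coin leads by about $\sqrt{T/M}$. A swap can collect each of these leads, so her regret is about $\sqrt{MT}$.

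A forecaster who knows the schedule can avoid this by announcing the seasonal average every day. Each agent then uses a single action and has regret $O(\sqrt T)$. A lower bound must therefore prevent the forecaster from withholding what it knows.

This paper addresses two questions.

1. With more than two outcomes, is regret $\tilde O(\sqrt T)$ possible independently of $k$?
2. What is the optimal dependence on $k$ and $d$?

### 1.1 Our Results

Our approach resembles an idea of Roughgarden and Schrijvers [2017] from online prediction with selfish experts. If weights are updated multiplicatively by a proper scoring rule, then an expert maximizes her expected weight by reporting truthfully. They also use the facts that any payoff composed with a best response is a proper scoring rule, and that the strict incentive of such a rule can drive a lower bound. The analogy puts the forecaster in the role of the expert and the agents in the role of the scoring rules.

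Our first result is a weight-update forecaster with swap regret $O(\sqrt{dkT\log(dT)})$ for all $k$ and all agents simultaneously (Theorem 6). It works for every $d$-dimensional outcome set, with payoffs normalized to $[-1,1]$.

Our second result answers the first question in the negative. With three outcomes, every forecaster gives some fixed agent expected swap regret
$$\Omega\big(\min\{\sqrt{kT},\,T^{3/5}\}\big)$$
on some fixed outcome sequence (Theorem 9). So the guarantee of Hu and Wu is special to binary outcomes, and the two-dimensional bound of Rivkin et al. is optimal up to logarithms for all $k\le T^{1/5}$.

Our third result answers the second question. The expected swap regret of the worst-off agent is $\Omega(\sqrt{dkT})$ for all $d\ge2$, $k\ge3$ and $T=\Omega(dk^5)$ (Theorem 15). This matches our upper bound within a factor $O(\sqrt{\log T})$. When $d=\Omega(\log^9T)$, the optimal regret is $\tilde\Theta(\min\{\sqrt{dkT},T\})$ for every $k\ge3$ (Corollary 19).

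Some restriction on $k$ is necessary in low dimension, because calibration gives regret $O(T^{(d+1)/(d+2)})$ for fixed $d$ and all $k$ (see [Kleinberg et al. 2023]). We do not determine the rate for small $d$ and very large $k$. Our forecaster is also not computationally efficient.

### 1.2 Related Work

Kleinberg et al. [2023] and Luo et al. [2024] study forecasting for unknown agents under the weaker benchmark of external regret, and also represent agents by proper scoring rules. For the stronger benchmark of calibration in high dimension, see Fishelson and Mohri [2026].

For a single learner with unrestricted payoffs, swap regret $\Omega(\sqrt{kT})$ is known to be necessary [Blum and Mansour 2007; Ito 2020]. Those instances use payoff vectors of dimension $k$, whereas ours uses three outcomes. Our low-dimensional argument borrows the threat of stopping early from Qiao and Valiant [2021]. It also parallels the multicalibration lower bound of Collina et al. [2026], where a forecaster pays either for bias or for noise. In their setting, contexts and groups force the forecaster to be honest, and our model has neither.

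In high dimension we adapt the randomly truncated trees of Dagan et al. [2024] and Peng and Rubinstein [2024], together with the nearly orthogonal embedding of Daskalakis et al. [2024]. The new step there is the extra factor $\sqrt d$.

Our forecaster combines linear multiplicative updates [Cesa-Bianchi et al. 2007] with a minimax step, as in online multi-objective learning [Lee et al. 2022; Noarov et al. 2023]. The use of small perturbations to control discontinuous tests comes from smoothed online learning [Haghtalab et al. 2020].

### 1.3 Organization

Section 2 defines the model. Section 3 gives the forecaster. Section 4 proves the lower bound for three outcomes, and Section 5 proves the lower bound for many outcomes. Appendix A contains three deferred proofs.

## 2 Preliminaries and Model

Throughout, $c$ and $C$ denote positive absolute constants whose values may change.

### 2.1 Forecasts and Agents

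The outcome set $Y$ is a compact set of affine dimension $d$, and forecasts lie in $\operatorname{conv}Y$. By "$d+1$ outcomes" we mean that $Y$ is the vertex set of a simplex. In that case, every function on $Y$ extends affinely to forecasts by taking expectations.

**Definition 2 (Agent).** An *action* is an affine function $a$ with $|a|\le1$ on $Y$. An *agent* is a finite set $A$ of actions, together with a response function $\rho_A$ such that $\rho_A(p)\in\arg\max_{a\in A}a(p)$.

**Definition 3 (Swap Regret).** With $a_t=\rho_A(p_t)$, the swap regret of $A$ is
$$\mathrm{SR}(A)=\max_{\phi:A\to A}\sum_{t=1}^T\big(\phi(a_t)(y_t)-a_t(y_t)\big).$$
Let $\mathrm{SR}_k=\sup_{|A|\le k}\mathrm{SR}(A)$. Let $V(d,k,T)$ be the minimax value of $\mathbb E[\mathrm{SR}_k]$ with $d+1$ outcomes.

Our upper bound holds against adversaries who see past forecasts. Our lower bounds use only sequences fixed in advance. Note that an expected regret bound that holds on every fixed sequence also holds on a random sequence drawn independently of the forecaster.

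### 2.2 Proper Scoring Rules

A function $f(p,y)$, affine in $y$, is a *proper scoring rule* if $f(q,q)\ge f(p,q)$ for all forecasts $p$ and $q$. The following is immediate from Definition 2.

**Proposition 4.** *For every agent $A$, the function $f_A(p,y)=\rho_A(p)(y)$ is a proper scoring rule. Moreover, $f_A(q,q)\ge a(q)$ for every $a\in A$.*

For the lower bounds we need to measure how strict an incentive is. The next definition plays the role of the scoring rule gap of Roughgarden and Schrijvers.

**Definition 5 (Gap).** Among actions $b_1,\dots,b_M$, action $b_s$ has *gap $\gamma$ at $p$* if $b_s(p)\ge b_{s'}(p)+\gamma$ for all $s'\ne s$.

## 3 A Weight-Update Forecaster for Selfish Agents

**Theorem 6.** *Let $d\ge1$ and $T\ge2$. There is a forecaster such that, against every adversary,*
$$\mathrm{SR}_k\le C\sqrt{dkT\log(dT)}+2Z\sqrt T\qquad\text{for all }k,$$
*where $Z\ge0$ is a random variable with $\Pr[Z>z]\le e^{-z}$ for $z\ge 0$. In particular, $\mathbb E[\mathrm{SR}_k]=O(\sqrt{dkT\log(dT)})$.*

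We keep a weight for each agent and each swap. By Proposition 4, a truthful report prevents all of these weights from growing in expectation. The difficulty is that there are infinitely many agents, and agents with almost equal payoffs may respond very differently. We deal with this first.

### 3.1 Types of Agents

Let $K=d+1$. Choose $K$ points of $Y$ that span a simplex of maximum volume, and use barycentric coordinates with respect to them. By Cramer's rule, every point of $\operatorname{conv}Y$ has coordinates in $[-1,1]$, and they sum to one. An action is then a vector $a\in[-1,1]^K$ with $a(y)=\langle a,y\rangle$. Set
$$J=3T^3,\qquad N=KJT,\qquad Q=2KN.$$

List an agent's actions as $a_1,\dots,a_k$. Her *normals* are the vectors $v_{rr'}=(a_r-a_{r'})/\|a_r-a_{r'}\|_\infty$ for $r\neq r'$.

**Lemma 7.** *For $k\le T$, the agents with $k$ actions can be divided into $\exp(O(dk\log(dT)))$ types with the following property. For two agents of the same type, corresponding actions and corresponding normals are within $1/Q$ in $\ell_\infty$.*

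The proof is in the appendix. Fix one representative agent of each type.

Let $G$ be a finite subset of $\operatorname{conv}Y$ that is $1/T$-dense in $\ell_1$. The forecaster chooses from the finite menu
$$\mathcal H=\{Nq+\zeta:\ q\in G,\ \zeta\in\{1,\dots,J\}^K\}.$$
Choosing $h$ means forecasting $p(h)=h/\sum_ih_i$, which lies in $\operatorname{conv}Y$. Every $h\in\mathcal H$ has $\|h\|_1\le Q$.

Call $h$ *borderline* for a representative if $|\langle v,h\rangle|\le1$ for one of its normals $v$. If $h$ is not borderline, then moving a normal by $1/Q$ cannot change the sign of $\langle v,h\rangle$. All agents of that type then have a unique best response to $p(h)$, and it has the same index for all of them.

A *monitor* is a pair $e=(A,\phi)$ of a representative and a swap. With $a=\rho_A(p(h))$, its gain is
$$g_e(h,y)=\begin{cases}1&\text{if $h$ is borderline for $A$,}\\[2pt] \tfrac12\big(\phi(a)(y)-f_A(p(h),y)\big)&\text{otherwise.}\end{cases}$$
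The gain is affine in $y$ and lies in $[-1,1]$. The next lemma shows that a slightly perturbed truthful report satisfies all monitors at once.

**Lemma 8.** *For every $q\in\operatorname{conv}Y$ there is a distribution on $\mathcal H$ such that $\mathbb E_h[g_e(h,q)]\le3/T$ for every monitor $e$.*

*Proof.* Take $q'\in G$ within $1/T$ of $q$, and let $h=Nq'+\zeta$ with $\zeta$ uniform.

Each normal $v$ has a coordinate $j$ with $|v_j|=1$. Given the other coordinates of $\zeta$, at most three values of $\zeta_j$ put $\langle v,h\rangle$ in $[-1,1]$. So $h$ is borderline with probability at most $3k^2/J\le1/T$.

If $h$ is not borderline, Proposition 4 gives $\langle\phi(a)-a,h\rangle\le0$. Hence
$$g_e(h,q)\le\tfrac12\langle\phi(a)-a,\ q-h/N\rangle\le\|q-h/N\|_1\le\frac1T+\frac{KJ}{N}=\frac2T.\qquad\square$$

### 3.2 The Forecaster

For $k\le T$, let $E_k$ be the set of monitors with $k$ actions. Each representative has $k^k$ swaps, so Lemma 7 gives
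$$\Lambda_k:=3+\ln(T|E_k|)=O(dk\log(dT)).$$
A monitor $e\in E_k$ has initial weight $w_e^{(1)}=1/(T|E_k|)$ and learning rate $\eta_e=\min\{\tfrac12,\sqrt{\Lambda_k/T}\}$. Write $\Phi^{(t)}=\sum_ew_e^{(t)}$.

At time $t$, the forecaster draws $h_t$ from a distribution satisfying
$$\mathbb E_{h}\Big[\sum_e w_e^{(t)}\eta_e\,g_e(h,y)\Big]\le\frac3T\,\Phi^{(t)}\qquad\text{for all }y\in Y.\tag{1}$$
Such a distribution exists by Lemma 8 and the minimax theorem. After seeing $y_t$, the forecaster updates
$$w_e^{(t+1)}=\big(1+\eta_e\,g_e(h_t,y_t)\big)\,w_e^{(t)}.$$

*Proof of Theorem 6.* We have $\Phi^{(1)}=1$, so (1) gives $\mathbb E[\Phi^{(T+1)}]\le(1+3/T)^T\le \exp(3)$. Let $Z=\max\{0,\ln\Phi^{(T+1)}-3\}$. Markov's inequality gives the stated tail bound.

Consider an agent $A'$ with exactly $k$ actions. If $k>T$ or $\Lambda_k>T/4$, the trivial bound $\mathrm{SR}(A')\le2T$ suffices.

Otherwise, let $e\in E_k$. From $w_e^{(T+1)}\le\Phi^{(T+1)}$ and $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$, we obtain
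$$\sum_tg_e(h_t,y_t)\le\frac{\Lambda_k+Z}{\eta_e}+\eta_eT\le2\sqrt{\Lambda_kT}+Z\sqrt T.$$
Choose $e$ to consist of the representative of $A'$ and the best swap of $A'$, transferred by indices. In a borderline round, this swap gains at most $2=2g_e$ for $A'$. In any other round the two agents play the same index, so it gains at most $2g_e+2K/Q$. Since $2KT/Q\le1$, we conclude that
$$\mathrm{SR}(A')\le4\sqrt{\Lambda_kT}+2Z\sqrt T+1.\qquad\square$$

## 4 The Cost of a Third Outcome

We now turn to the first question. In this section the agent is fixed before the forecaster draws any random bits.

**Theorem 9.** *Suppose there are three outcomes, and let $k\ge3$. For every forecaster there are an agent $A$ with at most $k$ actions and a fixed outcome sequence such that*
$$\mathbb E[\mathrm{SR}(A)]\ge c\min\{\sqrt{kT},\ T^{3/5}\}.$$

The proof has two steps. We first show that agents with at most three actions force the forecaster to be nearly truthful in the season of Example 1. We then show that truthfulness is costly for an agent with many actions.

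### 4.1 Low Swap Regret Forces Truthful Reports

Designate one outcome as *null* and some others as *noise* outcomes. Let $x$ be the indicator of the noise outcomes. For an integer $1\le M\le T$, put $L=3M$ and $\Delta=1/(8M)$.

The *ramp* divides time into $M$ consecutive phases, each of at least $T/(2M)$ rounds. For a round $t$ in phase $s$, let
$$i_t=3s,\qquad q_t=\tfrac12+i_t\Delta.$$
Independently in each round, $y_t$ is a uniformly random noise outcome with probability $q_t$, and is null otherwise.

Fix $\kappa\in(0,\frac12]$, and define thresholds $\theta_j=\frac12+(j+\kappa)\Delta$ for $j=0,\dots,L$. Each threshold lies just above a grid point. In the next lemma, $j_t$ should be read as a report of $i_t$.

**Lemma 10.** *Let $j_t\in\{0,\dots,L+1\}$ be random variables such that, for all $j=0,\dots,L$,*
$$\mathbb E\sum_{t:\,i_t\le j<j_t}(\theta_j-q_t)\le R,\tag{2}$$
$$\mathbb E\sum_{t:\,j_t=j}(q_t-\theta_j)\le R.\tag{3}$$
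*Then $\mathbb E\,|\{t:j_t\ne i_t\}|\le2\kappa T+136M^2R/\kappa$.*

*Proof.* Every term in (2) is at least $\kappa\Delta$. Applying (2) with $j=3s$ for each phase $s$ shows that the expected number of rounds with $j_t>i_t$ is at most $MR/(\kappa\Delta)=8M^2R/\kappa$.

Next consider the terms of (3).

- If $i_t>j$, the term is at least $(1-\kappa)\Delta\ge\Delta/2$.
- If $i_t=j$, the term equals $-\kappa\Delta$.
- If $i_t<j$, then $\theta_{j-1}-q_t\ge\kappa\Delta$, so the term is at least $-(1+1/\kappa)(\theta_{j-1}-q_t)$. By (2) for $j-1$, these terms have expected sum at least $-(1+1/\kappa)R$.

Summing (3) over $j$ therefore gives
$$\frac\Delta2\,\mathbb E\,|\{t:j_t<i_t\}|\le\kappa\Delta T+(L+1)\Big(2+\frac1\kappa\Big)R\le\kappa\Delta T+\frac{8MR}{\kappa}.$$
So the expected number of rounds with $j_t<i_t$ is at most $2\kappa T+128M^2R/\kappa$. $\square$

The staffing levels of Example 1 are the following actions, which form a discretized Brier rule:
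$$b_s=\frac1M\sum_{r=1}^{s-1}\Big(x-\tfrac12-\big(3r+\tfrac32\big)\Delta\Big),\qquad s=1,\dots,M.\tag{4}$$

**Lemma 11.** *Suppose that every agent with at most three actions has expected swap regret at most $R$ on every fixed sequence. Then on the ramp, the action $b_s$ of the current phase has gap $1/(16M^2)$ at $p_t$ in all but at most $2\kappa T+136M^2R/\kappa$ rounds, in expectation.*

*Proof.* Define $j_t$ by $x(p_t)\in(\theta_{j_t-1},\theta_{j_t}]$, where $\theta_{-1}=-\infty$ and $\theta_{L+1}=\infty$. We verify (2) and (3). The agents below break ties in the order in which their actions are listed.

For (2), take the agent $\{0,\ x-\theta_j\}$. Use the sequence that follows the ramp while $i_t\le j$ and is null afterwards. Swapping the second action to the first gains $\theta_j-x(y_t)$ whenever $j_t>j$. On the initial segment, the forecasts have the same distribution as on the ramp, so the expected gain there is the left side of (2). All later gains are nonnegative.

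For (3), take the full ramp and the agent $\{\theta_{j-1}-x,\ 0,\ x-\theta_j\}$, omitting the first action if $j=0$. She plays $0$ exactly when $j_t=j$. Swapping $0$ to $x-\theta_j$ has expected gain equal to the left side of (3).

So Lemma 10 applies. If $j_t=i_t=3s$, then $|x(p_t)-q_t|\le\Delta$. By (4), the difference $b_{r+1}(p_t)-b_r(p_t)$ is then at least $\Delta/(2M)$ for $r<s$, and at most $-\Delta/(2M)$ for $r\ge s$. Finally, $\Delta/(2M)=1/(16M^2)$. $\square$

### 4.2 Truthful Reports Are Costly

Now let there be two noise outcomes. Let $z$ equal $+1$ and $-1$ on them, and $0$ on the null outcome.

**Lemma 12.** *On the ramp, let $s_t$ be a label chosen without seeing $y_t$ or later outcomes. Suppose that $s_t$ differs from the current phase in at most $T/128$ rounds in expectation. Then the sums $S_s=\sum_{t:s_t=s}z(y_t)$ satisfy*
$$\sum_{s=1}^M\mathbb E|S_s|\ge\sqrt{MT}/8.$$

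*Proof.* Let phase $s$ have $n_s$ rounds, of which $N_s$ have a noise outcome. Let $S'_s$ be the sum of $z(y_t)$ over this phase. By Khintchine's inequality,
$$\mathbb E|S'_s|\ge\mathbb E\sqrt{N_s/2}\ge\frac{\mathbb E N_s}{\sqrt{2n_s}}\ge\sqrt{\frac{n_s}{8}}\ge\frac14\sqrt{\frac TM}.$$
The difference $S_s-S'_s$ is a sum of martingale differences bounded by one. Only mislabeled rounds contribute, and each contributes to at most two values of $s$. Hence $\sum_s\mathbb E(S_s-S_s')^2\le T/64$. By Cauchy–Schwarz, $\sum_s\mathbb E|S_s-S'_s|\le\sqrt{MT}/8$, and the claim follows. $\square$

*Proof of Theorem 9.* Let $R$ be the supremum of $\mathbb E[\mathrm{SR}(A)]$ over agents with at most $k$ actions and over fixed sequences. Take $M=\min\{\lfloor k/2\rfloor,\lfloor T^{1/5}\rfloor\}$ and $\kappa=1/512$. It suffices to show that $R\ge c\sqrt{MT}$.

If $136M^2R/\kappa>T/256$, then $R\ge cT/M^2\ge c\sqrt{MT}$.

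Otherwise, run the ramp with the agent whose actions are $(b_s+\sigma z)/2$ for $s\le M$ and $\sigma=\pm1$. Write her response as $(s_t,\sigma_t)$. The index $s_t$ maximizes $b_s(p_t)$, so by Lemma 11 it satisfies the hypothesis of Lemma 12. Swapping $(s,\sigma)$ to $(s,\operatorname{sgn}S_s)$, with $\operatorname{sgn}0=1$, gains
$$\frac12\sum_s|S_s|-\frac12\sum_t\sigma_tz(y_t).\tag{5}$$
The second sum has mean zero. Thus $R\ge\sqrt{MT}/16$. $\square$

The same proof works for every outcome set of dimension at least two, such as the square. Use three vertices of the simplex from Section 3.1, and let $x$ and $z$ be the sum and the difference of the two noise coordinates. Dividing all actions by three keeps them bounded by one, and the proof places no restriction on the range of $x(p_t)$ or $z(p_t)$.

Up to normalization, the *calibration decision loss* of Hu and Wu bounds the swap regret of every agent from above. Taking $k$ large in Theorem 9 gives the following.

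**Corollary 13.** *With three or more outcomes, every forecaster has worst-case expected calibration decision loss $\Omega(T^{3/5})$.*

A polynomial separation remains even if the agent ignores the forecaster and learns on her own. This complements the upper bounds of Fishelson et al. [2025] for swap regret in low-dimensional games.

**Proposition 14.** *For three outcomes, $k\ge10$ and every $T$, there is a set of at most $k$ actions on which every online algorithm has worst-case expected swap regret at least $c\min\{\sqrt{kT},T^{4/7}\}$.*

*Proof.* Let $M=\min\{\lfloor(k-4)/6\rfloor,\lfloor T^{1/7}\rfloor\}$ and $\kappa=1/512$. Use the $6M+4$ actions
$$\frac1{2(L+1)}\sum_{l=0}^{j-1}(x-\theta_l)+\frac{\sigma z}2,\qquad 0\le j\le L+1,\quad\sigma=\pm1.$$
Suppose the algorithm plays $(j_t,\sigma_t)$ and has worst-case expected swap regret $R$.

On the truncated ramp from Lemma 11, swap every index above $j$ to $j$, keeping signs. This gives (2) with $8MR$ in place of $R$. On the full ramp, swapping $j$ to $j+1$ gives (3) with the same bound.

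By Lemma 10, either $R\ge cT/M^3\ge c\sqrt{MT}$, or the labels $s_t=j_t/3$ satisfy the hypothesis of Lemma 12. In the second case, the swap in (5), applied to all labels, gives $R\ge\sqrt{MT}/16$. $\square$

## 5 The Cost of Many Outcomes

We now show that the dependence on $d$ in Theorem 6 is also optimal. Here we use the fact that $\mathrm{SR}_k$ refers to the worst-off agent in hindsight, which is the quantity that Theorem 6 controls.

**Theorem 15.** *Let $d\ge2$ and $k\ge3$. Then $V(d,k,T)\ge c\sqrt{dkT}$ in each of the following cases:*

- *(a) $T\ge Cdk^5$;*
- *(b) $d\ge C\log^9k$ and $T\ge Cdk\log^8k$.*

We again force the forecaster to reveal the current phase. The agent will now have a separate high-dimensional bet for each phase, chosen in hindsight so that following the forecasts loses money.

### 5.1 High-Dimensional Bets

Fix an integer $B\ge1$, and designate $32B$ noise outcomes. Let $z$ map them to the vectors $\pm e_1,\dots,\pm e_{16B}$, and map every other outcome to $0$.

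There is a set $\mathcal U\subseteq\{\pm1\}^{16B}$ of $2^B$ vectors such that $|\langle u,u'\rangle|\le8B$ for distinct $u,u'\in\mathcal U$. Indeed, by Hoeffding's inequality each chosen vector rules out at most a $2e^{-2B}$ fraction of the cube, so a greedy choice succeeds.

**Lemma 16.** *Let each of $z_1,\dots,z_n$ be uniform on $\{\pm e_1,\dots,\pm e_{16B}\}$ given the past. Let the signs $\sigma_t(u)\in\{\pm1\}$ be determined by the past. Then*
$$\mathbb E\max_{u\in\mathcal U}\sum_{t=1}^n\sigma_t(u)\langle u,z_t\rangle\ge\frac{\sqrt{Bn}-B}{28}.$$

The proof, in the appendix, runs a knockout tournament among the vectors of $\mathcal U$.

A *schedule* is a random sequence of length $T$ whose entries are non-noise outcomes or stars, together with a partition $P_1,\dots,P_M$ of the starred rounds. It generates an outcome sequence by replacing each star with an independent uniform noise outcome.

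**Lemma 17.** *Fix a forecaster, a schedule, a number $\gamma\in(0,1]$, and distinct actions $b_1,\dots,b_M$ that are each constant on the noise outcomes. Call a round $t\in P_s$ unclear if $b_s$ does not have gap $\gamma$ at $p_t$. Suppose that:*

- *(i) $\sum_s\mathbb E\sqrt{|P_s|}\ge\sqrt{MT}/12$;*- *(ii) the expected number $U$ of unclear rounds is at most $10^{-7}T$;*
- *(iii) $T\ge10^8BM/\gamma^2$.*

*Then $\mathbb E[\mathrm{SR}_{3M}]\ge10^{-5}\sqrt{BMT}$.*

*Proof.* For each $\mathbf u=(u_1,\dots,u_M)\in\mathcal U^M$, define two agents with at most $3M$ actions:
$$A_{\mathbf u}=\Big\{\tfrac12\big(b_s+\sigma\langle u_s,z\rangle\big):\ s\le M,\ \sigma\in\{1,-1,0\}\Big\},$$
$$A'_{\mathbf u}=\{0\}\cup\Big\{\tfrac12\big(\pm\langle u_s,z\rangle-\gamma/2\big):\ s\le M\Big\}.$$
Both use fixed tie-breaking orders, in which $A_{\mathbf u}$ prefers $\sigma=1$ and $A'_{\mathbf u}$ prefers the action $0$. The second agent penalizes forecasts whose noise part is large enough to overcome the gap.

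Let $\beta_t$ and $\beta'_t$ be the bets of the two agents at time $t$, so each is some $\pm u_s$ or $0$. Let $I_t$ indicate that $\max_s|\langle u_s,z(p_t)\rangle|>\gamma/2$, which is exactly when $\beta'_t\ne0$. For $t\in P_s$, define the intended bet
$$\beta_t^*=\operatorname{sgn}\big(\langle u_s,z(p_t)\rangle\big)\,u_s.$$
If $t$ is not unclear and $I_t=0$, the gap ensures that $\beta_t=\beta^*_t$.

Write $z_t=z(y_t)$, and let all sums over $t$ range over starred rounds. For $A_{\mathbf u}$, use the swap that sets $\sigma=0$. For $A'_{\mathbf u}$, swap every action to $0$. Both swaps have nonnegative gains in unstarred rounds. Adding the two bounds gives, for every $\mathbf u$,
$$4\,\mathrm{SR}_{3M}\ge-\sum_t\langle\beta_t^*,z_t\rangle-\sum_tI_t\Big(D_t-\frac\gamma2\Big)-\sum_{t\text{ unclear}}(1-I_t)D_t,\tag{6}$$
where $D_t=\langle\beta_t-\beta_t^*+\beta'_t,\ z_t\rangle$.

We use the filtration that reveals the schedule and the forecaster's random bits at the start, and then reveals the noise outcomes one at a time.

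The first term of (6) is a sum over $s$ of terms that each depend only on $u_s$. By Lemma 16 and (i), its maximum over $\mathbf u$ has expectation at least $\sqrt{BMT}/336-BM/28$.

For the other two terms, note that $D_t$ has conditional mean zero and $|D_t|\le3$. Let $\chi_t(\mathbf u)\in\{0,1\}$ be predictable, let $\tau>0$, and put $\lambda=2\tau/9$. Hoeffding's lemma gives $\mathbb E\exp\big(\lambda\sum_t\chi_t(D_t-\tau)\big)\le1$. Summing over the $2^{BM}$ choices of $\mathbf u$ and applying Jensen's inequality yields
$$\mathbb E\max_{\mathbf u}\sum_t\chi_t(D_t-\tau)\le\frac{9BM}{2\tau}.$$
With $\tau=\gamma/2$, this bounds the expected maximum of the second sum in (6) by $9BM/\gamma$. For the third sum it gives $9BM/(2\tau)+\tau U$ for every $\tau>0$, and hence at most $5\sqrt{BMU}$.

Evaluate (6) at the $\mathbf u$ that maximizes its first term. We obtain
$$4\,\mathbb E[\mathrm{SR}_{3M}]\ge\frac{\sqrt{BMT}}{336}-\frac{10BM}\gamma-5\sqrt{BMU}.$$
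By (ii) and (iii), the right side is at least $3\cdot10^{-4}\sqrt{BMT}$. $\square$

### 5.2 Forcing a Gap

The ramp forces a gap of order $1/M^2$ using a single coordinate. With polylogarithmically many coordinates, a much larger gap can be forced. The proof of the next lemma is in the appendix.

**Lemma 18.** *There is an absolute constant $c_0\in(0,1)$ with the following property. Let $D\ge2$, $M=2^D\le T$ and $\gamma=c_0/D^4$. Suppose there are at least $CD^9$ non-noise outcomes. Suppose also that every agent with at most $2M$ actions has expected swap regret at most $\gamma T$ on every fixed sequence. Then some schedule and some actions $b_1,\dots,b_M$ as in Lemma 17 satisfy (i) and (ii).*

*Proof of Theorem 15.* Fix a forecaster, and let $R$ be its largest value of $\mathbb E[\mathrm{SR}_k]$ over fixed sequences. We may assume $R\le\sqrt{dkT}$.

(a) If $d<32$, the claim follows from Theorem 9, with unused outcomes treated like the null outcome.

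Otherwise, take $B=\lfloor d/32\rfloor$, $M=\lfloor k/3\rfloor$ and $\gamma=1/(16M^2)$. Use the ramp and the actions (4), and let $P_s$ consist of the noise rounds of phase $s$. As in Lemma 12, $\mathbb E\sqrt{|P_s|}\ge\frac12\sqrt{T/(2M)}$, which gives (i). Lemma 11 with $\kappa=10^{-7}/4$ gives (ii) when $C$ is large, because
$$M^2R/T\le\sqrt{dk^5/T}\le C^{-1/2}.$$
Condition (iii) also follows from $T\ge Cdk^5$. Lemma 17 now gives $R\ge c\sqrt{dkT}$.

(b) For $k<12$, the claim follows from (a) after increasing $C$.

Otherwise, let $M=2^D$ be the largest power of two with $3M\le k$, and let $B=\lfloor d/64\rfloor$. At least $d/2$ non-noise outcomes remain. Put $\gamma=c_0/D^4$. For large $C$, the assumption on $T$ implies both (iii) and $R\le\sqrt{dkT}\le\gamma T$. Lemmas 18 and 17 then give $R\ge c\sqrt{dkT}$. $\square$

**Corollary 19.** *If $T$ is sufficiently large and $d\ge C\log^9T$, then for every $k\ge3$,*
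$$c\min\Big\{\sqrt{dkT},\ \frac{T}{\log^4T}\Big\}\ \le\ V(d,k,T)\ \le\ C\min\big\{\sqrt{dkT\log T},\ T\big\}.$$

*Proof.* The upper bound follows from Theorem 6 and $\mathrm{SR}_k\le2T$.

If $dk\le T/(C\log^8T)$, the lower bound is Theorem 15(b). Otherwise, note that $V$ is nondecreasing in $k$. It is also nondecreasing in $d$, since agents can treat several outcomes identically. So decrease $k$ and $d$, keeping $k\ge3$ and $d\ge C\log^9T$, until $dk$ is below this threshold by at most a factor of two. Then apply Theorem 15(b). $\square$

## A Proofs

### A.1 Proof of Lemma 7

Define an agent's type as the vector of signs, in $\{-,0,+\}$, of
$$a_r(i)-\lambda\qquad\text{and}\qquad(a_r-a_{r'})(i)-\lambda\,(a_r-a_{r'})(j),$$
taken over all $r,r'\le k$, all $i,j\le K$, and all multiples $\lambda$ of $1/Q$ in $[-1,1]$. These are $H\le2k^2K^2(2Q+1)$ affine functions of the $Kk$ payoffs.

Let $F(H,n)$ be the largest number of sign vectors realized by $H$ affine functions on $\mathbb R^n$. A new nonconstant function splits only those cells that meet its zero set, and splits each into at most three parts. Hence $F(H,n)\le F(H-1,n)+2F(H-1,n-1)$, and induction gives $F(H,n)\le(2H+1)^n$. Since $H$ is polynomial in $d$ and $T$, there are $\exp(O(dk\log(dT)))$ types.

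The first family of signs locates each payoff within $1/Q$. Now let $v=a_r-a_{r'}\neq0$. The signs with $\lambda\in\{-1,0,1\}$ determine a coordinate $j$ at which $|v(j)|$ is largest, and also the sign of $v(j)$. The signs for all $\lambda$ then locate each ratio $v(i)/v(j)\in[-1,1]$ within $1/Q$. So they locate $v/\|v\|_\infty$ within $1/Q$. $\square$

### A.2 Proof of Lemma 16

Call the partial sum of $\sigma_t(u)\langle u,z_t\rangle$ the *score* of $u$. Each score is a martingale, so the claim is trivial if $n<B$.

Otherwise, form $B$ consecutive blocks of $\ell=\lfloor n/B\rfloor$ rounds. Initially all $2^B$ vectors survive. Before each block, pair up the survivors. After the block, keep the member of each pair with the higher score.

Condition on the history before a block, and fix a pair $u,u'$. Let $\delta$ be their score difference before the block, and let $X$ be its change during the block. The increments of $X$ are conditionally symmetric and bounded by $2$. Their conditional variances are
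$$2-2\sigma_t(u)\sigma_t(u')\frac{\langle u,u'\rangle}{16B}\ge1.$$
Thus $\mathbb EX^2\ge\ell$. Expanding fourth powers one step at a time gives
$$\mathbb EX^4\le\sum_{t=0}^{\ell-1}(96t+16)\le48\ell^2.$$
By Hölder's inequality,
$$\mathbb E|X|\ge\frac{(\mathbb EX^2)^{3/2}}{(\mathbb EX^4)^{1/2}}\ge\frac{\sqrt\ell}7.$$
Since $X$ has mean zero, $\mathbb E|\delta+X|\ge\max\{|\delta|,\ \mathbb E|X|-|\delta|\}\ge\sqrt\ell/14$.

The higher of two scores equals their average plus half their absolute difference. So each block raises the expected average score of the survivors by at least $\sqrt\ell/28$. Rounds after the last block contribute zero in expectation. The final survivor therefore has expected score at least $B\sqrt\ell/28\ge(\sqrt{Bn}-B)/28$. $\square$

### A.3 Proof of Lemma 18

Set $\kappa=10^{-7}/16$, $c_0=10^{-7}\kappa^2/640$ and $\mu=\kappa/D$.

**The schedule.** Take a complete binary tree of depth $D$, with leaves $1,\dots,M$. Assign to each node $v$ a vector $\xi_v\in\{\pm1\}^m$ such that $|\langle\xi_v,\xi_{v'}\rangle|\le\gamma m$ for $v\ne v'$. By Hoeffding's inequality and a union bound, this is possible with $m=O(D/\gamma^2)=O(D^9)$.

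Among the non-noise outcomes, designate one null outcome and $2m$ *signal* outcomes $(i,\sigma)$, where $i\le m$ and $\sigma=\pm1$. Let $f_v(i,\sigma)=\sigma\xi_v(i)$, and let $f_v$ vanish on all other outcomes. For a leaf $s$, put $b_s=f_s$.

Independently *cut* each internal node with probability $1/D$. Cutting a node deletes its right subtree. Visit the remaining leaves from left to right, for $n=\lfloor T/M\rfloor$ rounds each. These rounds are *active*, and all later rounds are null.

Each round at leaf $s$ is generated independently. With probability $\frac12$ it is a star and belongs to $P_s$. Otherwise its outcome is $(i,\xi_v(i))$, where $i$ is uniform and $v$ is a uniform node on the path from the root to $s$.

Each leaf is visited with probability at least $(1-1/D)^D\ge\frac14$. Hence
$$\mathbb E\sqrt{|P_s|}\ge\frac{\mathbb E|P_s|}{\sqrt n}\ge\frac{\sqrt n}8\ge\frac1{12}\sqrt{\frac TM},$$
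which proves (i).

**A family of agents.** Let $\lambda_v=1-\mu(D-\operatorname{depth}v)\in[1-\kappa,1]$. Fix a bit $\omega_v\in\{0,1\}$ for each leaf, and put $\omega_v=0$ at internal nodes. Consider the agent with the $2M-1$ actions
$$a_v=\tfrac12(\lambda_vf_v+\gamma\omega_v).$$
Let $v_t$ be the node she plays at time $t$. Let $r_t(v)=\lambda_v$ if round $t$ is active and $v$ is on the current path, and let $r_t(v)=0$ otherwise.

Given the cuts and the past, near orthogonality implies
$$2\,\mathbb E[a_v(y_t)]-\frac{r_t(v)}{2(D+1)}\in\Big[-\frac\gamma2,\ \frac{3\gamma}2\Big].$$
Her expected swap regret is at most $\gamma T$. So every swap $\phi$ that depends only on the cuts satisfies
$$\mathbb E\sum_t\big(r_t(\phi(v_t))-r_t(v_t)\big)\le8(D+1)\gamma T\le R':=16D\gamma T.\tag{7}$$

Divide the active rounds in which she does not play the current leaf into three classes.

- The node $v_t$ is off the current path. Let $W_0$ be the expected number of such rounds.
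- The current leaf is in the left subtree of $v_t$. Let $W_1$ be the expected number.
- The current leaf is in the right subtree of $v_t$. Let $W_2$ be the expected number.

We apply (7) to three swaps. Note that if a node is off the path, so are its children.

First, swap every node to the root. This gains at least $\frac12$ in the first class, and loses at most $\kappa$ in any other round. So $W_0\le2\kappa T+2R'$.

Second, swap every cut node to its left child. This gains $\mu$ whenever she plays a cut node on the current path, and gains zero otherwise. The event that $v_t=v$ and round $t$ lies in the left subtree of $v$ is independent of whether $v$ is cut, because that cut has not yet affected the sequence. So $\mu W_1/D\le R'$.

Third, swap every internal node to its right child. This gains $\mu$ in the third class, loses at most $1$ in the second class, and gains zero otherwise. So $\mu W_2\le W_1+R'$.

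Together these give
$$W_0+W_1+W_2\le2\kappa T+\frac{5DR'}{\mu^2}=\Big(2\kappa+\frac{80c_0}{\kappa^2}\Big)T=\frac{10^{-7}}4\,T.\tag{8}$$

**The gap.** Bound (8) holds for every choice of the bits $\omega$, and the forecasts do not depend on these bits. Choose them independently and uniformly.

If $t\in P_s$ is unclear, some leaf $s'\ne s$ has $f_{s'}(p_t)>f_s(p_t)-\gamma$. With probability $\frac14$ we have $\omega_{s'}=1$ and $\omega_s=0$, and then the agent does not play $s$. Averaging (8) over $\omega$ therefore gives $U\le10^{-7}T$, which proves (ii). $\square$
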